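\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\sEnd}{{\mathcal E}nd\,}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[ACM bundles and the Cayley--Hamilton identity]{Rank two ACM bundles on complete intersections and the Cayley--Hamilton identity}
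\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a paper of Biswas and Ravindra states that arithmetically Cohen--Macaulay bundles of rank two split on a general complete intersection of high multidegree and dimension at least four. We give a short proof by applying the Cayley--Hamilton identity to the Eisenbud operators of the bundle. It works for every smooth complete intersection of dimension at least five, and for the general fourfold of every multidegree except $(2)$ and $(2,2)$, where the statement is false. The method also gives splitting on general threefolds whose last degree is large compared with the others.
\end{abstract}
\maketitle

\section{Introduction}

All varieties in this note are defined over $\bbC$.

By the Noether--Lefschetz theorem, every curve on a very general surface of degree at least four in $\bbP^3$ is cut out by one further equation. Voisin \cite{Vo} showed that the analogue for curves on threefolds, proposed by Griffiths and Harris, fails. A version of it survives for the subvarieties of codimension two that come from bundles without intermediate cohomology.

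For a sheaf $F$ on $X\subset\bbP^n$, put $\HH^i_*(F)=\bigoplus_\nu\HH^i(X,F(\nu))$. A vector bundle $E$ is \emph{arithmetically Cohen--Macaulay} (ACM) if $\HH^i_*(E)=0$ for $0<i<\dim X$. It \emph{splits} if it is a direct sum of line bundles. For hypersurfaces one has the following result.

\begin{thm}[\cite{Kl,MPR1,MPR2,Ra}]
Let $X$ be a smooth hypersurface of dimension $m$ and degree $d$. All ACM bundles of rank two on $X$ split if $m\geq5$. The same holds for general $X$ if $m=4$ and $d\geq3$, or if $m=3$ and $d\geq6$.
\end{thm}

For fourfolds, Mohan Kumar, Rao and Ravindra \cite{MPR1} show that $\HH^2_*(\sEnd E)$ is generated by a single obstruction class. When $X$ is general, the forms of degree $d$ annihilate this class, and Serre duality then forces it to vanish. The first step uses the length one resolution of $E$ on $\bbP^n$, which does not exist in higher codimension.

Biswas and Ravindra \cite{BR} treat complete intersections by Hodge theory. Their main theorem is as follows.

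\begin{thm}[{\cite[Theorem A]{BR}}]\label{br}
On a general complete intersection of sufficiently high multidegree and dimension at least four, every ACM bundle of rank two splits.
\end{thm}

They deduce it from a partial result on threefolds. For that, they attach a normal function to a family of non-split bundles, compute its infinitesimal invariant, and compare the outcome with the theorem of Green and M\"uller-Stach \cite{GM} on the Abel--Jacobi map. More recently, Lopez and Raychaudhury \cite{LR} have excluded low rank bundles in the special case of Ulrich bundles.

Here we return to the obstruction classes, of which there is now one for each equation. The point is that it suffices to show that their \emph{squares} vanish. In rank two, the Cayley--Hamilton identity turns each square into a class in $\HH^4_*(\Oh_X)$. This group is zero in dimension at least five, and in dimension four it is dual to the coordinate ring.

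\section{Main results}

We write multidegrees as $(d_1,\dots,d_c)$ with $2\leq d_1\leq\dots\leq d_c$. The word \emph{general} refers to a dense Zariski open set of equations.

\begin{thma}
Let $X\subset\bbP^n$ be a smooth complete intersection. Suppose that either
\begin{enumerate}
\item $\dim X\geq5$, or
\item $\dim X=4$, and $X$ is general of multidegree other than $(2)$ and $(2,2)$.
\end{enumerate}
Then every ACM bundle of rank two on $X$ splits.
\end{thma}

This contains Theorem \ref{br} in full. The two exceptions are necessary: those fourfolds contain planes, and Serre's construction applied to a plane gives a non-split ACM bundle of rank two. The whole proof consists of Lemmas \ref{criterion}--\ref{general} and the first few lines of Section \ref{proofs}.

Theorem A does not depend on any result about threefolds, but with more work the method applies to them too. Call $E$ \emph{normalised} if $\HH^0(E(-1))=0$ and $\HH^0(E)\neq0$.

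\begin{thmb}
Let $X\subset\bbP^n$ be a general complete intersection threefold of multidegree $(d_1,\dots,d_{c-1},d)$. Assume that $d\geq6$, that $d>d_i$ for $i<c$, and that $(d_1,\dots,d_{c-1})$ is neither $(2)$ nor $(2,2)$. Put $k=d_1+\dots+d_{c-1}-n-1$. A normalised ACM bundle $E$ of rank two on $X$ splits if either
\begin{enumerate}
\item $|c_1(E)-1|>k+6$, or
\item $d\geq d_0$, where $d_0$ depends only on $n$ and $k$.
\end{enumerate}
\end{thmb}

The partial result \cite[Theorem B]{BR} asserts splitting when the degrees are sufficiently high, $d>2d_{c-1}$ and $c_1(E)<d-1$. Part (2) recovers it, with no condition on $c_1(E)$, provided ``sufficiently high'' allows $d$ to be large in terms of the other degrees. The argument in \cite{BR} uses the phrase in this way, since it applies Serre vanishing on the fourfold cut out by the other equations. If one asks instead for a single lower bound on all the degrees, then Theorem B falls short of that statement: we do not treat the case where both $d<d_0$ and $|c_1(E)-1|\leq k+6$. See also Remark \ref{gap}.

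As in \cite{BR}, a subscheme of codimension two in $X$ is called \emph{arithmetically Gorenstein} if it is the zero scheme of a section of an ACM bundle of rank two.

\begin{corc}
If $X$ is as in Theorem A or Theorem B(2), every arithmetically Gorenstein subscheme of codimension two is cut out on $X$ by two forms.
\end{corc}

\section{Acknowledgements}

Several ingredients are borrowed. The operators of Section \ref{operators} are due to Gulliksen \cite{Gu} and Eisenbud \cite{Ei}. Lemma \ref{general} extends the deformation argument of \cite[\S3]{MPR1}. Its proof uses the representation schemes of Dao and Shipman, and an argument of Karroum on gaps between degrees that is reproduced in \cite[\S3]{DS}. The vanishing of the trace on a fourfold is a form of the infinitesimal Noether--Lefschetz argument \cite{CGGH}, and applying matrix identities to curvature-like classes is familiar from Chern--Weil theory. Lemma \ref{koszul} is a version of the symmetrizer lemma \cite{DG}; exactness of this kind also underlies Green's theorem on the Abel--Jacobi map \cite{Gr}. We have not found the combination of Lemmas \ref{criterion} and \ref{ch} in the literature.

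\section{The operators associated to an ACM bundle}\label{operators}

\noindent{\bf Notation.} Let $X\subset\bbP^n$ be a smooth complete intersection of dimension $m=n-c\geq3$, with equations $f_i$ of degree $d_i$. Put
\[
S=\bbC[x_0,\dots,x_n],\qquad \fm=(x_0,\dots,x_n),\qquad R=S/(f_1,\dots,f_c).
\]
Then $K_X=\Oh_X(a)$ with $a=\sum d_i-n-1$, the bundle $\Oh_X$ is ACM, and $\Pic X$ is generated by $\Oh_X(1)$ (Grothendieck--Lefschetz). Let $E$ be an ACM bundle of rank two on $X$. The graded $R$-module $M=\HH^0_*(E)$ is maximal Cohen--Macaulay, and it is free exactly when $E$ splits.

\medskip

Take a graded free resolution of a finitely generated graded $R$-module $N$, and lift its differentials to homogeneous matrices $\partial$ over $S$. Since $\partial^2$ vanishes over $R$, we can write
\begin{equation}\label{def}
\partial^2=f_1t_1+\dots+f_ct_c.
\end{equation}
We use two standard facts; see also \cite[\S9.1]{Av}.
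\begin{itemize}
\item (Eisenbud \cite[\S1]{Ei}.) Over $R$, the $t_i$ are chain maps. Their classes $\eta_i\in\Ext^2_R(N,N)_{-d_i}$ are independent of all choices, and they commute with every class in $\Ext^*_R(N,N')$, for any other such module $N'$.
\item (Gulliksen \cite{Gu}.) $\Ext^*_R(N,\bbC)$ is a finitely generated module over $\bbC[\eta_1,\dots,\eta_c]$.
\end{itemize}
Unless another module is indicated, $\eta_i$ denotes the class attached to $M$.

\begin{lemma}\label{criterion}
If every $\eta_i^2$ acts as zero on $\Ext^*_R(M,\bbC)$, then $E$ splits.
\end{lemma}

\begin{proof}
By finite generation, $\Ext^*_R(M,\bbC)$ is finite dimensional. So $M$ has finite projective dimension, and it is free by the Auslander--Buchsbaum formula.
\end{proof}

Sheafification is exact, so it gives a homomorphism of graded $R$-algebras $\Ext^*_R(M,M)\to\HH^*_*(\sEnd E)$.

\begin{lemma}\label{compare}
If $m\geq4$, the map $\Ext^4_R(M,M)\to\HH^4_*(\sEnd E)$ is injective.
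\end{lemma}

\begin{proof}
For any $m\geq 3$, the complex $\mathbf R\Gamma_*(E)$ has only two cohomology modules, namely $M$ and $T=\HH^m_*(E)$. Hence there is a triangle
\begin{equation}\label{triangle}
T[-m-1]\to M\to\mathbf R\Gamma_*(E)\to T[-m]
\end{equation}
in the derived category of graded $R$-modules. The functor $\mathbf R\Gamma_*$ is right adjoint to sheafification, so taking maps from $M$ gives an exact sequence
\begin{equation}\label{les}
\HH^3_*(\sEnd E)\to\Ext^{3-m}_R(M,T)\to\Ext^4_R(M,M)\to\HH^4_*(\sEnd E).
\end{equation}
Its second term is zero when $m\geq4$.
\end{proof}

\section{Two properties of the operators}

\subsection{The Cayley--Hamilton identity}

\begin{lemma}\label{ch}
Let $L$ be a line bundle on $X$, and let $\eta\in\HH^2(\sEnd E\otimes L)$ have trace zero. Then
\[
2\eta^2=\tr(\eta^2)\cdot\id_E\quad\text{in }\HH^4(\sEnd E\otimes L^{2}).
\]
\end{lemma}

\begin{proof}
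Write $\sEnd E=\Oh_X\oplus F$, where $F$ consists of the traceless endomorphisms. Then $\eta\in\HH^2(F\otimes L)$. Traceless $2\times2$ matrices satisfy
\[
uv+vu=\tr(uv)\cdot\id,
\]
which is an equality of two bundle maps $F\otimes F\to\sEnd E$. Apply both maps to $\eta\cup\eta\in\HH^4(F\otimes F\otimes L^2)$. As $\eta$ has even degree, this class is fixed by the exchange of the two copies of $F$. The left side therefore gives $2\eta^2$, and the right side gives $\tr(\eta^2)\cdot\id_E$.
\end{proof}

\subsection{Deforming the equations}

\begin{lemma}\label{general}
There is a dense open set $U\subset\prod_iS_{d_i}$ such that, for $(f_1,\dots,f_c)\in U$ and every ACM bundle $E$ of rank two on $X$,
\[
g\,\eta_i=0\quad\text{for all $i$ and all }g\in S_{d_i}.
\]
\end{lemma}

\begin{proof}
Let $B$ be the dense open set of $f=(f_1,\dots,f_c)$ that define a smooth complete intersection disjoint from $\{x_0=\dots=x_m=0\}$. For $f\in B$, the module $M$ is free over $A=\bbC[x_0,\dots,x_m]$. Twisting $E$ so that it is normalised, we have
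\begin{equation}\label{free}
M=\bigoplus_{j=1}^{\rho}A(-b_j),\qquad 0=b_1\leq\dots\leq b_\rho,\qquad\rho=2\deg X.
\end{equation}
Suppose that $b_{j+1}>b_j+1$ for some $j$. For degree reasons, the first $j$ summands then form an $R$-submodule. Both it and the quotient are non-zero maximal Cohen--Macaulay modules, so their sheaves are line bundles. Hence both are twists of $R$, so $M$ is free and all $\eta_i$ vanish. We may thus restrict to the finitely many sequences $b$ without such a gap.

For each such $b$, consider the variety of tuples $(f,Z_1,\dots,Z_c)$, where $f\in B$ and the $Z$'s are commuting $A$-linear endomorphisms of degree one of $\bigoplus A(-b_j)$ satisfying
\[
f_i(x_0,\dots,x_m,Z_1,\dots,Z_c)=0\quad\text{for all }i.
\]
The action of $x_{m+1},\dots,x_n$ on $M$ gives a point of it. Divide these varieties into finitely many smooth locally closed pieces. By generic smoothness, there is a dense open $U\subset B$ over which the projection from each piece is smooth (possibly with empty source).

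Let $f\in U$ and $(g_i)\in\prod S_{d_i}$. This tangent vector to $U$ lifts to a tangent vector at the point given by $M$. So $M$ extends to a graded module over $S[\epsilon]/(f_1+\epsilon g_1,\dots,f_c+\epsilon g_c)$, where $\epsilon^2=0$. This module and this ring are both flat over $\bbC[\epsilon]$, so a free resolution of the extended module reduces to one of $M$. Lifting its differentials to $S[\epsilon]$, we get
\[
(\partial+\epsilon\partial')^2=\sum(f_i+\epsilon g_i)(t_i+\epsilon t_i').
\]
The constant term is \eqref{def}. The coefficient of $\epsilon$ gives $\sum g_it_i=\partial\partial'+\partial'\partial$ over $R$, so $\sum g_i\eta_i=0$. Now take all but one of the $g_i$ to be zero.
\end{proof}

\section{ACM bundles on a threefold}

This section is needed only for Theorem B. Let $X$ be as in that theorem, with equations in $U$, and write $d=d_c$, so that $a=k+d$. Since $k=\sum_{i<c}(d_i-1)-5$, the hypotheses give $k+d_i\geq0$ for $i<c$, and hence
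\begin{equation}\label{numerical}
a\geq1,\qquad a+d_i\geq d\quad\text{for all }i.
\end{equation}

\subsection{Factoring the squares}
On a threefold, the last term of \eqref{les} is zero, so $\eta_i^2$ comes from a homomorphism $M\to T(-2d_i)$. We show that this homomorphism can be chosen to be annihilated by $\fm^{d_i}$. Fix $i$, and put $e=d_i$ and $V=S_e$.

\begin{lemma}\label{koszul}
The Koszul complex $\bigwedge^2V\otimes R_a\to V\otimes R_{a+e}\to R_{a+2e}$ is exact in the middle.
\end{lemma}

\begin{proof}
By \eqref{numerical}, the ideal $J=(f_1,\dots,f_c)$ satisfies $J_{a+2e}=V\cdot J_{a+e}$. So every cycle lifts to a cycle over $S$, and we may replace $R$ by $S$. The cycles are then spanned by the elements
\[
u\otimes(\mu/u)-u'\otimes(\mu/u'),
\]
where $\mu$ is a monomial of degree $a+2e$ and $u,u'$ are monomials of degree $e$ dividing it. Such an element is a boundary if $uu'$ divides $\mu$. In general, changing one variable at a time reduces us to the case where $\lcm(u,u')$ has degree $e+1$. As $a\geq1$, some monomial $u''$ of degree $e$ divides $\mu/\lcm(u,u')$. The pairs $(u,u'')$ and $(u'',u')$ both give boundaries, and we add them.
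\end{proof}

Let $N_i=\{y\in T:\fm^{d_i}y=0\}$. It has finite length, because $T$ is the graded dual of a finitely generated module.

\begin{prop}\label{factor}
The class $\eta_i^2$ is a composite
\[
M\xrightarrow{\ \phi_i\ }N_i(-2d_i)\subset T(-2d_i)\to M(-2d_i)[4],
\]
where $\phi_i$ is a homomorphism of graded modules and the last arrow comes from \eqref{triangle}.
\end{prop}

\begin{proof}
Consider the complex $L=[R(-e)\to V^*\otimes R]$ in degrees $0$ and $1$, whose differential is multiplication by the elements of $V$. Its symmetric square is
\[
P=\Sym^2L=\bigl[R(-2e)\to V^*\otimes R(-e)\to\textstyle\bigwedge^2V^*\otimes R\bigr],
\]
in degrees $0,1,2$, with the Koszul differentials up to non-zero scalars. We use the same letters for the associated complexes on $X$.

By Lemma \ref{general}, $\eta_i$ lifts along the projection $L\to R(-e)$ to a morphism $\theta:M\to M\otimes L[2]$ in the derived category. Applying $\theta$ twice and then $L\otimes L\to P$ gives
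\[
\theta^2:M\to M\otimes P[4],
\]
which lifts $\eta_i^2$ along $P\to R(-2e)$.

We claim that $\theta^2$ becomes zero on $X$. The trace of $\theta$ lies in $\bbH^2(X,L)$, which vanishes because $\HH^1_*(\Oh_X)=\HH^2_*(\Oh_X)=0$. The exchange of the factors of $L\otimes L$ induces the identity on $P$. So the image of $\theta\cup\theta$ in $\bbH^4(X,F\otimes F\otimes P)$ is symmetric in the two copies of $F$, and the proof of Lemma \ref{ch} gives $2\theta^2=\tr(\theta^2)\cdot\id_E$ on $X$. Now $\tr(\theta^2)$ lies in $\bbH^4(X,P)$, which is the middle cohomology of
\[
\HH^3(\Oh_X(-2e))\to V^*\otimes\HH^3(\Oh_X(-e))\to\textstyle\bigwedge^2V^*\otimes\HH^3(\Oh_X).
\]
This is Serre dual to the complex of Lemma \ref{koszul}, and the claim follows.

Tensoring \eqref{triangle} with $P$, we see that $\theta^2$ comes from a morphism $M\to T\otimes P$. The target has no terms in negative degrees, so this morphism factors through its zeroth cohomology module, which is $N_i(-2e)$. Composing with $P\to R(-2e)$ finishes the proof.
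\end{proof}

\subsection{The last operator}

\begin{prop}\label{last}
Under either hypothesis of Theorem B, we have $\eta_c^2=0$.
\end{prop}

\begin{proof}
We may assume that $E$ does not split. Put
\[
\alpha=c_1(E),\qquad\sigma=a+4-\alpha,\qquad\ell=a-\alpha+2d=\sigma+2d-4.
\]
As $E^\vee\cong E(-\alpha)$, Serre duality gives $T_j=(M_{a-\alpha-j})^*$. Thus $\phi_c$ is a linear form $\phi$ on $(M\otimes_RM)_\ell$, and it vanishes on $\fm^d(M\otimes_RM)$.

Duality over $A$ gives $\Hom_A(M,A(-4))\cong M(a-\alpha)$. So the degrees in \eqref{free} are symmetric under $b\mapsto\sigma-b$, and in particular $b_\rho=\sigma$. If $j\leq d-4$, then $\ell-j\geq\sigma+d$, and hence $M_{\ell-j}\subset\fm^dM$. It follows that $\phi$ factors through $W_\ell$, where
\[
W=M'\otimes_RM',\qquad M'=M/(R\cdot M_{\leq d-4}).
\]
If $\alpha\geq k+8$, then $\sigma\leq d-4$, so $M'=0$ and $\phi=0$.

Next choose a non-zero section of $E$. Since $E$ is normalised and does not split, the zero scheme is a curve $C$. If $I\subset R$ is its ideal, we have
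\begin{equation}\label{serre}
0\to R\to M\to I(\alpha)\to0,\qquad \omega_C=\Oh_C(a+\alpha).
\end{equation}
The ring $R/I$ is Cohen--Macaulay of dimension two, because $E$ is ACM. By duality on $C$, the module $\HH^2_\fm(R/I)=\HH^1_*(\Oh_C)$ vanishes in degrees above $a+\alpha$. So $R/I$ has regularity at most $a+\alpha+2$ over $S$, and $I$ is generated in degrees at most $a+\alpha+3$. Hence $M$ is generated in degrees at most $a+3$. If $\alpha\leq-k-6$, then $\ell\geq2(a+3)+d$, and again $\phi=0$. This settles hypothesis (1).

There remains the range $-k-5\leq\alpha\leq k+7$. Here $w=\sigma-d+3=k+7-\alpha$ lies between $0$ and $2k+12$. As an $S$-module, $M$ is presented by the basis in \eqref{free} and the relations that give the action of $x_4,\dots,x_n$ on this basis. These relations have degree at most $\sigma+1$. Therefore $M'(d-3)$ has generators in degrees between $0$ and $w$, and relations in degrees at most $w+1$. By the symmetry of the $b_j$ and by \eqref{serre}, the number of these generators is
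\[
\#\{j:b_j\geq d-3\}=\#\{j:b_j\leq w\}\leq\dim M_w\leq\dim S_w+\dim S_{k+7}.
\]
So $W(2d-6)$ is generated in non-negative degrees, and the number of its generators and the degrees of its generators and relations are bounded in terms of $n$ and $k$. Such data bound the regularity of an $S$-module \cite[Theorem 3.5]{CFN}. Thus there is an $r=r(n,k)$ such that $\HH^0_\fm(W)$ vanishes in degrees above $2d-6+r$. Since $\ell-(2d-6)=\sigma+2\geq d-1$, we get $\HH^0_\fm(W)_\ell=0$ for $d\geq d_0:=r+2$.

For such $d$, the form $\phi$ vanishes on $\HH^0_\fm(M\otimes_RM)_\ell$, which is the kernel of
\[
(M\otimes_RM)_\ell\to\HH^0(E\otimes E(\ell)).
\]
So $\phi$ lies in the image of the transpose of this map. By Serre duality, the transpose is the cup product map $\HH^3(\sEnd E(-2d))\to\Hom_R(M,T)_{-2d}$, that is, the first arrow of \eqref{les}. Hence the image $\eta_c^2$ of $\phi_c$ under the second arrow is zero.
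\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem A]
View $\eta_i$ in $\HH^2(\sEnd E(-d_i))$. Its trace is zero, since $\HH^2_*(\Oh_X)=0$. By Lemmas \ref{criterion}, \ref{compare} and \ref{ch}, it suffices to show for each $i$ that
\[
\tau_i=\tr(\eta_i^2)\in\HH^4(\Oh_X(-2d_i))
\]
vanishes. If $m\geq5$, this group is zero.

If $m=4$, Serre duality makes $\tau_i$ a linear form on $R_{a+2d_i}$. For general $X$, Lemma \ref{general} shows that it vanishes on $S_{d_i}\cdot R_{a+d_i}$. This subspace is all of $R_{a+2d_i}$ as soon as
\[
a+d_i=\sum_j(d_j-1)+d_i-5\geq0.
\]
The inequality holds for every multidegree except $(2)$ and $(2,2)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use a theorem of Shamash (\cite{Sh}; see \cite[\S3.1 and Proposition 3.3.5]{Av}). Let $R'=S/(f_1,\dots,f_{c-1})$, and let $N$ be a finitely generated graded $R$-module with $f_c\in\fm\cdot\operatorname{ann}_{R'}N$. Then $\Ext^*_R(N,\bbC)$ is the free $\bbC[\eta_c]$-module on $\Ext^*_{R'}(N,\bbC)$. This applies to $N_i$ for $i<c$, because $d>d_i$.

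By Proposition \ref{last}, $\eta_c^2=0$. For $i<c$, Proposition \ref{factor} gives $\eta_i^2=\delta\phi_i$ with $\delta\in\Ext^4_R(N_i,M)$. Let $u\in\Ext^*_R(M,\bbC)$. In $\Ext^*_R(N_i,\bbC)$ we have $(u\delta)\eta_c^2=u\eta_c^2\delta=0$, so $u\delta=0$ by Shamash's theorem. Hence $u\eta_i^2=0$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary C]
The bundle splits, so its section is a pair of forms.
\end{proof}

\begin{remark}\label{gap}
No result of \cite{BR} is used above. One step there appears to need a further argument, so we do not rely on that paper for the threefolds left out of Theorem B. Lemma 2 of its arXiv version asserts that
\[
\HH^1(\Omega^2_{\bbP^n}(d)|_X)\to\HH^1(\Omega^2_{\bbP^n}(d)|_C)
\]
is zero when $C$ comes from a non-split normalised bundle. As far as we can see, the proof does not use the generality of $X$, yet the assertion fails for some smooth $X$. Take a smooth hypersurface $Y\subset\bbP^5$ of degree at least three containing a plane $\Pi$, a smooth $X\in|\Oh_Y(d)|$ with $d\gg0$, and $C=X\cap\Pi$. The square $h^2\in\HH^2(\Omega^2_{\bbP^5}|_Y)$ of the hyperplane class is the coboundary of a class in $\HH^1(\Omega^2_{\bbP^5}(d)|_X)$. The restriction of that class to $C$ has coboundary $h^2|_\Pi\neq0$.
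\end{remark}

\end{document}
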